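\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathrm d}
\newcommand{\cG}{\mathcal G}
\newcommand{\CP}{C_{\rm P}}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\op}{{\rm op}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\allowdisplaybreaks

\title[Concentration implies approximate log-concavity]{Concentration implies approximate log-concavity for Gaussian convolutions}
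\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a probability measure on $\R^d$ is concentrated at scale $r$, then its convolution with a Gaussian of variance $Cr^2\log^2 d$ is close in total variation to a strongly log-concave measure with bounded condition number. Concentration is needed at one scale only, and nothing is assumed about convexity, smoothness or tails. The result is a converse to the Bakry--\'Emery criterion: up to Gaussian noise, polylogarithmic factors and a small error in total variation, concentration of measure, the Poincar\'e inequality, the log-Sobolev inequality and strong log-concavity are equivalent. A factor $\log d$ in the variance is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Convexity is the main source of functional inequalities in high dimension. A density $e^{-V}$ with $\nabla^2V\succeq\kappa I_d$ satisfies a log-Sobolev inequality~\cite{BE85}, hence a Poincar\'e inequality, hence concentration of measure~\cite{Led01}. None of these implications can be reversed in general. Much can be reversed if one assumes log-concavity: concentration then implies isoperimetry~\cite{Mil09}, and the covariance alone controls the Poincar\'e constant~\cite{BKL26}. It is natural to ask whether convexity itself can be recovered from its consequences.

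Two lines of work suggest asking this for the convolution $\mu*\gamma_t$, where $\gamma_t$ is the centered Gaussian measure with covariance $tI_d$. The first concerns functional inequalities. If $\mu$ is supported in a ball of radius $R$, then $\mu*\gamma_t$ satisfies a log-Sobolev inequality~\cite{Zim13, WW16, BGMZ18}, and Chen, Chewi and Niles-Weed~\cite{CCN21} proved that the constant depends only on $R$ and $t$. They also treat measures for which $|x|$ has sub-Gaussian tails, when $t$ is large enough; see~\cite{BJPR22} for the necessity of a threshold and~\cite{MS23} for Lipschitz transport maps onto Gaussian mixtures.

The second line asks when the heat flow creates log-concavity. This happens by time $R^2$ if $\mu$ is supported in a ball of radius $R$~\cite{LV03, BGMZ18}. Brigati and Pedrotti~\cite{BP24}, whose work is the closest to ours, proved that it happens in finite time for log-Lipschitz perturbations of strongly log-concave measures; see also~\cite{CCE25}. They also constructed measures on the line, with arbitrarily light tails, which never become log-concave.

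These results either start from a perturbation of a log-concave measure, or measure the size of $\mu$ by the norm $|x|$. The norm is a poor yardstick in high dimension. For the uniform measure on the sphere of radius $\sqrt d$ we have $R^2=d$, although every $1$-Lipschitz function has fluctuations of order at most one. We show that the fluctuations of Lipschitz functions determine when log-concavity appears, provided that we allow a small error in total variation. By the examples of~\cite{BP24}, some error must be allowed.

\begin{thm*}[informal]
Let $\mu$ be any probability measure on $\R^d$. Suppose that the $r$-neighborhood of every set of measure at least $1/2$ has measure at least $0.99$. Then, for $t\ge Cr^2\log^2(2d)$, the measure $\mu*\gamma_t$ is within $0.02$ in total variation of a density $e^{-V}$ with $\frac1{2t}I_d\preceq\nabla^2V\preceq\frac2tI_d$.
\end{thm*}

Conversely, a measure that is close to such a density is concentrated at scale $\sqrt t$. The theorem is therefore an inverse theorem for concentration of measure: after adding polylogarithmic noise, every instance of concentration in $\R^d$ is explained by convexity. Under a Poincar\'e inequality the error can be any $\delta>0$, at time $C\log^2(d/\delta)$ times the Poincar\'e constant; see Theorem~\ref{thm:main}. A factor $\log d$ is necessary (Remark~\ref{rmk:sharp}). We do not know whether the second factor of $\log d$ can be removed.

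The result is not a central limit theorem. For a product of one-sided exponential laws, the standardized coordinates of $\mu*\gamma_t$ have third cumulant $2(1+t)^{-3/2}$, which is visible in $d$ coordinates until $t$ is of order $d^{1/3}$. Log-concavity appears long before Gaussianity does.

Section~\ref{scn:background} fixes notation, and Section~\ref{scn:main} contains the main theorem and its proof. In Section~\ref{scn:applications} we deduce the equivalence of several functional inequalities after smoothing, a Brunn--Minkowski inequality for concentrated measures, and a result on spin systems.

\section{Background and notation}\label{scn:background}

The letter $C$ denotes a universal constant whose value may change from line to line. We write $G,G'$ for independent standard Gaussian vectors, independent of everything else, and $\TV(\nu,\rho):=\sup_A|\nu(A)-\rho(A)|$. For $A\subseteq\R^d$, let $A^r:=\{x:\dist(x,A)<r\}$. The \emph{concentration function} of $\mu$ is
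\[
\alpha_\mu(r):=\sup\{1-\mu(A^r):\mu(A)\ge1/2\}\,.
\]

The Poincar\'e constant $\CP(\mu)$, also written $\CP(X)$ if $X\sim\mu$, is the least constant such that $\var_\mu f\le\CP(\mu)\,\E_\mu|\nabla f|^2$ for all smooth compactly supported $f$. We use the following standard facts~\cite{BGL14, Led01}. If $\CP(X)\le\sigma^2$, then $\CP(X+\sqrt t\,G)\le\sigma^2+t$, and
\begin{equation}\label{eq:moments}
(\E|X-\E X|^p)^{1/p}\le C\sigma p\sqrt d\,,\qquad p\ge1\,.
\end{equation}
The Poincar\'e inequality then extends to smooth functions whose derivatives grow polynomially, and to tensor-valued functions entry by entry. Here and below, $|\cdot|$ is the Euclidean (Hilbert--Schmidt) norm. In particular, if $\E\nabla^jf(X)=0$ for $i\le j<n$, then
\begin{equation}\label{eq:iterate}
\E|\nabla^if(X)|^2\le\sigma^{2(n-i)}\,\E|\nabla^nf(X)|^2\,.
\end{equation}

A probability density $\rho=e^{-V}$ is \emph{$\kappa$-strongly log-concave} if $V$ is smooth and $\nabla^2V\succeq\kappa I_d$. The Bakry--\'Emery criterion and Pinsker's inequality then give, for every smooth positive probability density $\nu$,
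\begin{equation}\label{eq:BE}
2\,\TV(\nu,\rho)^2\le D_{\rm KL}(\nu\,\|\,\rho)\le\frac1{2\kappa}\int\Bigl|\nabla\log\frac\nu\rho\Bigr|^2\,\D\nu\,.
\end{equation}
For $X\sim\mu$ we have the identity
\begin{equation}\label{eq:hessian}
-\nabla^2\log(\mu*\gamma_t)(y)=\frac1t\,I_d-\frac1{t^2}\cov(X\mid X+\sqrt t\,G=y)\,.
\end{equation}
By the Brascamp--Lieb inequality, if $\mu$ is $\kappa$-strongly log-concave, this matrix lies between $(\kappa^{-1}+t)^{-1}I_d$ and $t^{-1}I_d$.

Let $T\in(\R^d)^{\otimes j}$ with $j\ge2$. A \emph{flattening} of $T$ is a matrix obtained by splitting the $j$ indices into two nonempty groups, which label the rows and the columns. Let $\tn T$ be the largest operator norm of a flattening. Then $\tn T\le|T|\le\sqrt d\,\tn T$. For smooth $f$, the local Lipschitz constant of $\tn{\nabla^jf}$ is at most $\tn{\nabla^{j+1}f}$.

Finally, let $Y$ be a random vector with all moments and let $T$ be a symmetric $n$-tensor. There is a unique polynomial $P$ with $\nabla^nP=T$ and $\E\nabla^jP(Y)=0$ for $0\le j<n$; its coefficients are determined from the top degree down. We call $P$ the \emph{Appell polynomial of $Y$ with leading tensor $T$}.

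\section{Main theorem}\label{scn:main}

\begin{thm}\label{thm:main}
There is a universal constant $C$ such that the following holds for every $d\ge1$, every probability measure $\mu$ on $\R^d$, and every $\delta\in(0,1/2]$.
\begin{enumerate}
\item\label{item:P} Suppose that $\CP(\mu)\le\sigma^2$, where $\sigma>0$, and let $\tau:=C\sigma^2\log^2(d/\delta)$. For every $t>\tau$ there is a smooth probability density $\rho_t=e^{-V_t}$ such that
\begin{equation}\label{eq:main}
\frac1{t+\tau}\,I_d\preceq\nabla^2V_t\preceq\frac1{t-\tau}\,I_d\quad\text{on }\R^d
\end{equation}
and $\TV(\mu*\gamma_t,\rho_t)\le\delta$.
\item\label{item:conc} Suppose that $\alpha_\mu(r)<1/10$, where $r>0$, and let $\tau:=Cr^2\log^2(d/\delta)$. For every $t>\tau$ there is a smooth probability density $\rho_t=e^{-V_t}$ satisfying~\eqref{eq:main} such that
\[
\TV(\mu*\gamma_t,\rho_t)\le\alpha_\mu(r)+\delta\,.
\]
\end{enumerate}
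\end{thm}

Both assertions follow from the next proposition, in which the size of the support plays no quantitative role.

\begin{prop}\label{prop:core}
There are universal constants $C_0,C_1\ge1$ with the following property. Let $\mu$ be centered and compactly supported, with $\CP(\mu)\le1$. If $k\ge C_1\log(2d)$ is an integer and $t\ge C_0k^2$, then there is a $\frac1{2t}$-strongly log-concave $\rho$ with $\TV(\mu*\gamma_t,\rho)\le e^{-k}$.
\end{prop}

In view of~\eqref{eq:hessian}, one might try to show that the conditional covariance is small at most points. This alone is not enough: a mixture of two distant Gaussians has a positive Hessian at most points, and is far from log-concave. We show in Section~\ref{scn:local} that positivity at most points does suffice when ``most'' refers to a measure already known to be strongly log-concave. This leads to an induction in which the noise decreases. We write the log-density at time $t$, up to a small error, as a Gaussian average of a polynomial evaluated at time $16t$. The induction hypothesis supplies a strongly log-concave reference measure at time $16t$, and Gaussian averaging preserves convexity. The bounds on the coefficients of the polynomial are proved in Section~\ref{scn:cumulants}.

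\subsection{From local to global convexity}\label{scn:local}

The proof of the next lemma uses the Monge--Amp\`ere equation and an integration by parts, in the manner of McCann~\cite{McC97} and Cordero-Erausquin~\cite{Cor02}. We apply them to the measure-preserving factor in the polar factorization of $\nabla f$.

\begin{lem}\label{lem:local}
Let $\rho=e^{-U}$ be $\kappa$-strongly log-concave, let $\cG\subseteq\R^d$ be closed and nonempty, and let $O:=\{x:\dist(x,\cG)<1\}$. Let $f$ be smooth and $L\ge1$, and suppose that
\[
|x|\le L\,,\qquad|\nabla f(x)|\le L\,,\qquad0\prec\nabla^2f(x)\preceq I_d\qquad\text{for all }x\in O\,.
\]
Then there is an $L$-Lipschitz convex function $\varphi:\R^d\to\R$ such that
\[
\int_O|\nabla\varphi-\nabla f|^2\,\D\rho\le4L^2\,\Bigl(1+\frac{8L}\kappa\Bigr)\,\rho(\cG^c)\,.
\]
\end{lem}

\begin{proof}
Let $\rho_O$ be the restriction of $\rho$ to $O$, and let $\omega:=(\nabla f)_\#\rho_O$. The map $\nabla f$ is a local diffeomorphism on $O$. By the area formula, $\omega$ has a density, and
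\begin{equation}\label{eq:area}
\omega(\nabla f(x))\ge\frac{e^{-U(x)}}{\det\nabla^2f(x)}\qquad\text{for a.e. }x\in O\,.
\end{equation}
There may be strict inequality, since $\nabla f$ need not be injective.

Both $\rho_O$ and $\omega$ are supported in the ball of radius $L$. By Brenier's theorem, there are $L$-Lipschitz convex functions $\varphi,\psi$ on $\R^d$ such that $(\nabla\psi)_\#\omega=\rho_O$ and $\nabla\varphi(\nabla\psi(w))=w$ for $\omega$-a.e.\ $w$. By McCann's change of variables formula,
\[
\omega(w)=e^{-U(\nabla\psi(w))}\det D^2\psi(w)\qquad\text{for $\omega$-a.e. }w\,,
\]
where $D^2\psi$ is the Alexandrov Hessian; see~\cite[Chapters 2 and 4]{Vil03}. The map $S:=\nabla\psi\circ\nabla f$ preserves $\rho_O$, and $\nabla\varphi\circ S=\nabla f$ a.e.\ on $O$. We show that $S$ is close to the identity.

Put $J(x):=\tr[D^2\psi(\nabla f(x))\,\nabla^2f(x)]$. If $P$ and $Q$ are positive definite, then $PQ$ has positive eigenvalues, so $\tr(PQ)\ge d+\log\det(PQ)$. Combining this with~\eqref{eq:area} and the change of variables formula gives, for a.e.\ $x\in O$,
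\begin{equation}\label{eq:pointwise}
J(x)-d\ge U(S(x))-U(x)\ge\ip{\nabla U(x)}{S(x)-x}+\frac\kappa2\,|S(x)-x|^2\,.
\end{equation}

Let $\chi:=(1-2\dist(\cdot,\cG))_+$, a Lipschitz function with compact support in $O$. Let $\psi_\varepsilon$ be a standard mollification of $\psi$, and $S_\varepsilon:=\nabla\psi_\varepsilon\circ\nabla f$. Integration by parts gives
\[
\int\chi\,(\dv S_\varepsilon-d)\,\D\rho=\int\ip{\chi\nabla U-\nabla\chi}{S_\varepsilon-x}\,\D\rho\,.
\]
On $O$ we have $|S_\varepsilon|\le L$ and $\dv S_\varepsilon=\tr[\nabla^2\psi_\varepsilon(\nabla f)\,\nabla^2f]\ge0$. As $\varepsilon\to0$, we have $\nabla\psi_\varepsilon\to\nabla\psi$ and $\nabla^2\psi_\varepsilon\to D^2\psi$ a.e. Since $\omega$ has a density, it follows that $S_\varepsilon\to S$ and $\dv S_\varepsilon\to J$ a.e.\ on $O$. By Fatou's lemma and dominated convergence,
\[
\int\chi\,(J-d)\,\D\rho\le\int\ip{\chi\nabla U-\nabla\chi}{S-x}\,\D\rho\,.
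\]
When we insert~\eqref{eq:pointwise}, the terms containing $\nabla U$ cancel. Since $\chi=1$ on $\cG$, $|\nabla\chi|\le2\cdot\mathbf 1_{\cG^c}$ a.e., and $|S-x|\le2L$, we obtain
\[
\frac\kappa2\int_\cG|S-x|^2\,\D\rho\le\int|\nabla\chi|\,|S-x|\,\D\rho\le4L\,\rho(\cG^c)\,.
\]

Finally, because $S$ preserves $\rho_O$,
\[
\int_O|\nabla\varphi-\nabla f|^2\,\D\rho=\int_O|\nabla f(x)-\nabla f(S(x))|^2\,\D\rho(x)\,.
\]
The integrand on the right is at most $4L^2$. For $x\in\cG$ it is also at most $4L^2|S(x)-x|^2$: this is clear if $|S(x)-x|\ge1$, and otherwise the segment from $x$ to $S(x)$ lies in $O$, where $\|\nabla^2f\|_\op\le1$. The lemma follows.
\end{proof}

\subsection{Conditional cumulants}\label{scn:cumulants}

In this subsection, $X\sim\mu$ is centered and compactly supported, with $\CP(X)\le1$. In particular $\E|X|^2\le d$. For $s\ge0$, define
\[
\Lambda_s(\theta):=\log\E\exp\bigl(\ip\theta X-\tfrac s2|X|^2\bigr)\,,\quad\theta_s:=sX+\sqrt s\,G\,,\quad K_j(s):=\nabla^j\Lambda_s(\theta_s)\,.
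\]
The random tensor $K_j(s)$ is the $j$th cumulant of the law of $X$ given $\theta_s$. These conditional laws are those of Eldan's stochastic localization~\cite{Eld13}. For log-concave $\mu$, high-order derivatives of tilts and the evolution of cumulants are central to the recent work on the Kannan--Lov\'asz--Simonovits conjecture~\cite{SZ26, BKL26}, which suggested their use here. For the iteration of the Poincar\'e inequality, see also~\cite{Fat21}. In our setting the conditional laws have no convexity, and we must control all flattenings.

Set
\[
w_j:=100^j\,(j-1)!\,.
\]
We first bound a single cumulant of high order. The proof shows that $\E[X\mid\theta_s]$ is very close to a polynomial of low degree, by a weighted estimate of Combes--Thomas type~\cite{CT73}.

\begin{lem}\label{lem:top}
There is a universal $C_2$ such that, if $k\ge\log(2d)$ is an integer and $0<s\le1/(C_2k^2)$, then $\E|K_{k+1}(s)|^2\le w_{k+1}^2$.
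\end{lem}

\begin{proof}
Let $t:=1/s$, $\xi:=\sqrt t\,G$ and $Y:=X+\xi=t\theta_s$. Let $m(y):=\nabla\Lambda_s(sy)$, so that
\[
m(Y)=\E[X\mid Y]\,,\qquad\nabla^jm(Y)=s^jK_{j+1}(s)\,.
\]
We work in the Hilbert space of square-integrable $\R^d$-valued functions of $(X,\xi)$, with norm $\|\cdot\|$, and we identify a function $f$ on $\R^d$ with $f(Y)$. Let $\Pi_l$ be the projection onto the $l$th Wiener chaos in $\xi$, with coefficients depending on $X$. Write $(l)_j:=l(l-1)\cdots(l-j+1)$. The Hermite expansion, applied conditionally on $X$, gives
\begin{equation}\label{eq:chaos}
\|\Pi_lf\|^2=\frac{t^l}{l!}\,\E\bigl|\E[\nabla^lf(Y)\mid X]\bigr|^2\,,\qquad t^j\,\E|\nabla^jf(Y)|^2=\sum_l(l)_j\,\|\Pi_lf\|^2\,.
\end{equation}
Applying the Poincar\'e inequality of $X$ to $x\mapsto\E\nabla^lf(x+\xi)$, we see that
\begin{equation}\label{eq:ladder}
\E\nabla^lf(Y)=0\quad\Longrightarrow\quad\|\Pi_lf\|^2\le\frac{l+1}t\,\|\Pi_{l+1}f\|^2\,.
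\end{equation}

\emph{Step 1: decay of the chaos expansion.} Fix an integer $1\le n\le t/256$ and let $\varepsilon:=\sqrt{n/t}\le1/16$. For $0\le j<n$, let $q_j$ be the Appell polynomial of $Y$ with leading tensor $\E\nabla^jm(Y)$, taken coordinate by coordinate. Let $q_n:=m-\sum_{j<n}q_j$. Then $\E\nabla^lq_j(Y)=0$ whenever $l<j\le n$, so~\eqref{eq:ladder} gives $\|\Pi_lq_j\|\le\varepsilon^{j-l}\|q_j\|$ for $l\le j\le n$. For $i<n$, the polynomial $q_i$ lies in the chaoses of order at most $i$, and $X$ lies in the chaos of order $0$. Therefore
\[
|\ip{q_i}{q_j}|\le2\varepsilon^{j-i}\,\|q_i\|\,\|q_j\|\quad(i<j\le n)\,,\qquad|\ip X{q_j}|\le\sqrt d\,\varepsilon^j\,\|q_j\|\,.
\]
Put $b:=1/(16\varepsilon)\ge1$, $u_j:=b^j\|q_j\|$ and $F:=\sum_{j\le n}b^{2j}q_j$. Since $F$ is a function of $Y$, we have $\ip mF=\ip XF$. The two sides satisfy
\begin{align*}
\ip mF&\ge|u|^2-4\sum_{i<j}16^{-(j-i)}u_iu_j\ge\frac{11}{15}\,|u|^2\,,\\
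\ip XF&\le\sqrt d\,\sum_j16^{-j}u_j\le\frac{16}{15}\sqrt d\,|u|\,.
\end{align*}
Hence $u_n\le2\sqrt d$. As $\Pi_lm=\Pi_lq_n$ for $l\ge n$, this shows that
\begin{equation}\label{eq:decay}
\sum_{l\ge n}\|\Pi_lm\|^2\le4d\,\Bigl(\frac{256\,n}t\Bigr)^n\,,\qquad1\le n\le\frac t{256}\,.
\end{equation}

\emph{Step 2: summation.} By~\eqref{eq:chaos}, $\E|K_{k+1}(s)|^2=t^k\sum_{l\ge k}(l)_k\|\Pi_lm\|^2$. Let $n_0:=\lfloor t/25600\rfloor$, which exceeds $3k$ if $C_2$ is large. By~\eqref{eq:decay} and the inequality $(l/k)^{2k}\le e^{2(l-k)}$, the terms with $l\le n_0$ contribute at most
\[
4d\sum_{l=k}^{n_0}(256\,l^2)^k\,100^{-(l-k)}\le4d\,(16k)^{2k}\sum_{i\ge0}\Bigl(\frac{e^2}{100}\Bigr)^i\le5d\,(16k)^{2k}\,.
\]
For $l\ge3k$ we have $(l)_k^2\le2^k(l)_{2k}$. By the Cauchy--Schwarz inequality, \eqref{eq:decay} and~\eqref{eq:chaos}, the terms with $l>n_0$ contribute at most
\begin{equation}\label{eq:tail}
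t^k\,\bigl(4d\cdot100^{-n_0}\bigr)^{1/2}\,\bigl(2^kt^{-2k}\,\E|K_{2k+1}(s)|^2\bigr)^{1/2}\,.
\end{equation}
The formula for cumulants in terms of moments gives $|K_n(s)|\le n^n\,\E[|X|^n\mid Y]$. Thus $\E|K_n(s)|^2\le(Cn^2\sqrt d)^{2n}$ by~\eqref{eq:moments}. Since $\log d\le k$, the quantity~\eqref{eq:tail} is at most $10^{-n_0}e^{Ck^2}$, which is at most $1$ if $C_2$ is large. Using $k^k\le e^kk!$ and $d\le e^k$, we conclude that
\[
\bigl(\E|K_{k+1}(s)|^2\bigr)^{1/2}\le\sqrt{6d}\,(16k)^k\le\sqrt6\,(16e^{3/2})^k\,k!\le w_{k+1}\,.\qedhere
\]
\end{proof}

The evolution equation for each cumulant involves only cumulants of the same or lower order, while the Poincar\'e inequality bounds its fluctuations by the next order. Lemma~\ref{lem:top} closes this system.

\begin{lem}\label{lem:mean}
Let $k\ge\max\{2,\log(2d)\}$ be an integer, and let $s_0:=1/(C_3k^2)$ with $C_3:=\max\{C_2,\,8\cdot100^2\}$. Then $\tn{\E K_j(s)}\le w_j$ for all $2\le j\le k$ and $0\le s\le s_0$.
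\end{lem}

\begin{proof}
Write $M_j(s):=\E K_j(s)$. This is continuous in $s\ge0$ and smooth for $s>0$, because $X$ is bounded.

\emph{Step 1: the initial condition.} Expand
\[
\exp\bigl(\ip xX-\Lambda_0(x)\bigr)=\sum_{a\ge0}\ip{H_a}{x^{\otimes a}}\,,
\]
where $H_a$ is a symmetric $a$-tensor depending on $X$. The $j$th derivative of the left side with respect to $X$ has expectation $x^{\otimes j}$. Hence, for symmetric $T$, $\ip{H_a}T$ is the Appell polynomial of $X$ with leading tensor $T$, and~\eqref{eq:iterate} gives $\E\ip{H_a}T^2\le|T|^2$. It follows that the $d^a\times d^b$ matrix $Q_{ab}:=\E[H_a\otimes H_b]$ has operator norm at most $1$. Multiplying the expansions at $x$ and $y$ and taking expectations, we find, for small $x,y$,
\[
\Lambda_0(x+y)-\Lambda_0(x)-\Lambda_0(y)=\log\Bigl(1+\sum_{a,b\ge1}\ip{Q_{ab}}{x^{\otimes a}\otimes y^{\otimes b}}\Bigr)\,.
\]
Compare the terms of bidegree $(a,b)$. On the left the coefficient is $M_{a+b}(0)/(a!\,b!)$. On the right it is a sum of at most $\sum_n\binom{a-1}{n-1}\binom{b-1}{n-1}\le2^{a+b}$ terms
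\[
\frac{(-1)^{n-1}}n\,Q_{a_1b_1}\otimes\cdots\otimes Q_{a_nb_n}\,,
\]
symmetrized in the row indices and in the column indices. Each term has operator norm at most $1$. Since $a!\,b!\le(a+b-1)!$, we obtain
\begin{equation}\label{eq:initial}
\tn{M_j(0)}\le2^j(j-1)!\le w_j/2\,.
\end{equation}

\emph{Step 2: second moments.} Fix $0<s\le s_0$, and suppose that $\tn{M_j(s)}\le w_j$ for all $2\le j\le k$. Let $\beta_j$ be the maximum of $\|\E A^{\mathsf T}A\|_\op^{1/2}$ over the flattenings $A$ of $K_j(s)$. We have $\CP(\theta_s)\le s^2+s\le2s$. Apply the Poincar\'e inequality to the vector $Av$, where $v$ is a fixed unit vector. The gradient of $Av$ is a flattening of $K_{j+1}(s)$ applied to $v$, so
\[
\beta_j\le\tn{M_j(s)}+\sqrt{2s}\,\beta_{j+1}\,.
\]
Lemma~\ref{lem:top} gives $\beta_{k+1}\le w_{k+1}$. Since $w_{j+1}=100jw_j$ and $200k\sqrt{2s}\le1$, downward induction yields
\begin{equation}\label{eq:beta}
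\beta_j\le2w_j\,,\qquad2\le j\le k+1\,.
\end{equation}

\emph{Step 3: the evolution equation.} Differentiating the definition of $\Lambda_s$ gives $\partial_s\Lambda_s=-\frac12(\Delta\Lambda_s+|\nabla\Lambda_s|^2)$. Since $\E[X\mid\theta_s]=\nabla\Lambda_s(\theta_s)$, for a smooth $F_s$ with bounded derivatives we have
\[
\frac{\D}{\D s}\,\E F_s(\theta_s)=\E\bigl[\bigl(\partial_sF_s+\ip{\nabla\Lambda_s}{\nabla F_s}+\tfrac12\Delta F_s\bigr)(\theta_s)\bigr]\,.
\]
Take $F_s=\nabla^j\Lambda_s$. The Laplacians cancel, and so do the two extreme terms in the Leibniz expansion of $\nabla^j|\nabla\Lambda_s|^2$. What remains is
\begin{equation}\label{eq:ode}
M_j'(s)=-\frac12\sum_{\varnothing\ne I\subsetneq[j]}\E\sum_{l=1}^d(\partial_l\partial_I\Lambda_s)(\theta_s)\,(\partial_l\partial_{I^c}\Lambda_s)(\theta_s)\,,
\end{equation}
where $\partial_I$ denotes differentiation in the tensor indices whose positions lie in $I$.

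Fix $I$, and fix a flattening with row positions $\mathcal R$ and column positions $\mathcal R^c$. After exchanging $I$ and $I^c$ if necessary, we may assume that $I\cap\mathcal R^c$ and $I^c\cap\mathcal R$ are both nonempty. Indeed, if one of them is empty, then $I\subseteq\mathcal R$ or $\mathcal R\subseteq I$, and in either case $I\cap\mathcal R$ and $I^c\cap\mathcal R^c$ are both nonempty. The flattening of the sum over $l$ in~\eqref{eq:ode} then factors as $(B\otimes{\rm Id})(A\otimes{\rm Id})$, up to reordering of indices. Here:
\begin{itemize}
\item $A$ is the flattening of $K_{|I|+1}(s)$ with columns $I\cap\mathcal R^c$ and rows $(I\cap\mathcal R)\cup\{l\}$;
\item $B$ is the flattening of $K_{j-|I|+1}(s)$ with columns $(I^c\cap\mathcal R^c)\cup\{l\}$ and rows $I^c\cap\mathcal R$.
\end{itemize}
By the Cauchy--Schwarz inequality, the expectation of this product has operator norm at most $\|\E BB^{\mathsf T}\|_\op^{1/2}\,\|\E A^{\mathsf T}A\|_\op^{1/2}\le\beta_{j-|I|+1}\,\beta_{|I|+1}$. Thus, under the hypothesis of Step~2, for $2\le j\le k$,
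\[
\tn{M_j'(s)}\le2\sum_{i=1}^{j-1}\binom ji\,w_{i+1}w_{j-i+1}=2\cdot100^2\,j(j-1)\,w_j\le\frac{w_j}{4s_0}\,.
\]

Together with~\eqref{eq:initial}, this shows that if the bounds $\tn{M_j}\le w_j$, $2\le j\le k$, hold on an interval $[0,s]\subseteq[0,s_0]$, then they hold there with $3w_j/4$ in place of $w_j$. By continuity, they hold on all of $[0,s_0]$.
\end{proof}

\subsection{The induction}

To pass from the coefficients of a polynomial to its values, we use the following consequence of the matrix Poincar\'e inequality. It is proved in Appendix~\ref{scn:matrix}.

\begin{lem}\label{lem:matrix}
Let $\CP(Y)\le\sigma^2$, let $n\ge2$, and let $P$ be the Appell polynomial of $Y$ with leading $n$-tensor $T$. Let $p$ be a positive integer with $p\equiv2\pmod4$. Then, for $2\le i\le n$ and every flattening $A$ of $\nabla^iP(Y)$,
\[
(\E\|A\|_\op^p)^{1/p}\le d^{1/p}\,(\sigma p)^{n-i}\,\tn T\,.
\]
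Moreover, $(\E|\nabla P(Y)|^p)^{1/p}\le\sqrt d\,(\sigma p)^{n-1}\,\tn T$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Suppose that $\mu$ is supported in a ball of radius $R$. If $t\ge2R^2$, then $\mu*\gamma_t$ is itself $\frac1{2t}$-strongly log-concave, by~\eqref{eq:hessian}. The hypotheses on $(k,t)$ are preserved when this pair is replaced by $(4k,16t)$, and finitely many such replacements bring us to the case $t\ge2R^2$. It therefore suffices to prove the conclusion for $(k,t)$, assuming it for $(4k,16t)$.

Let $s:=1/t$. We choose $C_0\ge C_3$ so that $k\sqrt s\le C_0^{-1/2}$ is small enough for the finitely many inequalities below. We choose $C_1$ so that the fixed polynomials in $k$ and $d$ which appear below are at most $e^k$. The constants denoted by $C$ do not depend on $C_0$ or $C_1$.

Rescale by $\sqrt t$, and set
\[
Z:=\sqrt s\,X+G\,,\qquad Z':=Z+\sqrt{15}\,G'\,,\qquad h(z):=\Lambda_s(\sqrt s\,z)\,.
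\]
The law $\nu$ of $Z$ has density proportional to $\exp(-|z|^2/2+h(z))$. We have $\CP(Z)\le2$ and $\CP(Z')\le25$. The law $\nu'$ of $Z'$ is the rescaling of $\mu*\gamma_{16t}$, so by assumption there is a $\frac1{32}$-strongly log-concave $\rho'$ with
\begin{equation}\label{eq:IH}
\TV(\nu',\rho')\le e^{-4k}\,.
\end{equation}
We must find a $\frac12$-strongly log-concave measure within $e^{-k}$ of $\nu$.

\emph{Step 1: a polynomial at the higher noise level.} Let $T_n:=\E\nabla^nh(Z)=s^{n/2}\,\E K_n(s)$. Then $T_1=\sqrt s\,\E X=0$, and Lemma~\ref{lem:mean} gives
\begin{equation}\label{eq:Tn}
\tn{T_n}\le(100\sqrt s)^n\,n!\,,\qquad2\le n\le k\,.
\end{equation}
Let $P_n$ be the Appell polynomial of $Z'$ with leading tensor $T_n$, and put
\[
g:=\sum_{n=2}^kP_n\,,\qquad\bar g(z):=\E g(z+\sqrt{15}\,G')\,.
\]
Then $\bar g$ is a polynomial of degree at most $k$, and $\E\nabla^n\bar g(Z)=\E\nabla^ng(Z')=T_n$ for $1\le n\le k$. Applying~\eqref{eq:iterate} to $h-\bar g$ and using Lemma~\ref{lem:top}, we get
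\begin{equation}\label{eq:approx}
\|\nabla h-\nabla\bar g\|_{L^2(\nu)}\le2^{k/2}\,(100\sqrt s)^{k+1}\,k!\le e^{-4k}\,.
\end{equation}

\emph{Step 2: the good set.} Let $\lambda_i:=2\,(200\sqrt s)^i\,i!$. For large $C_0$, we have $1\ge\lambda_1\ge\lambda_2\ge\cdots\ge\lambda_k$ and $\lambda_2\le1/20$.

Fix $1\le i<n\le k$ and let $l:=n-i$. Choose $p\equiv2\pmod4$ with $k\le pl\le5k$. If $i\ge2$, then by Lemma~\ref{lem:matrix} and Markov's inequality, each flattening of $\nabla^iP_n(Z')$ has operator norm at most $(5e^{10}p)^l\,\tn{T_n}$, except with probability $de^{-10k}$. If $i=1$, the same holds for $|\nabla P_n(Z')|/\sqrt d$. By~\eqref{eq:Tn} and the inequalities $n!\le2^n\,i!\,l!$ and $p^l\,l!\le(5k)^l$,
\[
(5e^{10}p)^l\,\tn{T_n}\le\frac{\lambda_i}2\,\bigl(5000\,e^{10}\,k\sqrt s\bigr)^l\le2^{-l-1}\lambda_i\,.
\]
For $n=i\ge2$ we simply have $\tn{\nabla^iP_i}=\tn{T_i}\le\lambda_i/2$. We now sum over $n$. By symmetry, each tensor has at most $k$ flattenings up to reordering of indices. Thus, outside an event of probability $k^3de^{-10k}$,
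\[
|\nabla g(Z')|\le\sqrt d\qquad\text{and}\qquad\tn{\nabla^ig(Z')}\le\lambda_i\quad\text{for all }2\le i\le k\,.
\]
Also, by~\eqref{eq:moments} with $p=k$, there is a number $L_0=Ck\sqrt d\ge\sqrt d$ such that $|Z'|\le L_0$ except with probability $e^{-10k}$. Define
\[
N(z):=\max\Bigl\{1,\ \frac{|z|}{L_0},\ \frac{|\nabla g(z)|}{\sqrt d},\ \max_{2\le i\le k}\frac{\tn{\nabla^ig(z)}}{\lambda_i}\Bigr\}\,,\qquad\cG:=\{N=1\}\,.
\]
The set $\cG$ is closed, and
\begin{equation}\label{eq:good}
\nu'(\cG^c)\le(k^3d+1)\,e^{-10k}\le e^{-8k}\,.
\end{equation}
Since $\nabla^{k+1}g=0$ and the $\lambda_i$ decrease, each function in the maximum has local Lipschitz constant at most $N(z)$ at $z$. Hence $\log N$ is $1$-Lipschitz, and $N<e$ on the open $1$-neighborhood $O$ of $\cG$. In particular $\|\nabla^2g\|_\op\le e\lambda_2\le1/4$ on $O$.

\emph{Step 3: convexification.} By Step~2, the function $f(z):=|z|^2/4-g(z)$ satisfies the hypotheses of Lemma~\ref{lem:local} with $L:=5L_0$. By~\eqref{eq:IH} and~\eqref{eq:good}, $\rho'(\cG^c)\le2e^{-4k}$. We obtain an $L$-Lipschitz convex $\varphi$ with
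\[
\int_O|\nabla\varphi-\nabla f|^2\,\D\rho'\le CL^3e^{-4k}\,.
\]
The integrand is at most $4L^2$ on $O$. So, by~\eqref{eq:IH}, the same estimate holds with $\nu'$ in place of $\rho'$, after increasing $C$.

To handle $O^c$, apply Lemma~\ref{lem:matrix} with $p=6$. It gives
\[
\|\nabla g\|_{L^4(\nu')}\le\sqrt d\,\sum_{n=2}^k30^{n-1}\,(100\sqrt s)^n\,n!\le\sqrt d\,.
\]
With~\eqref{eq:moments}, this yields $\|\nabla\varphi-\nabla f\|_{L^4(\nu')}\le CL$. By the Cauchy--Schwarz inequality and~\eqref{eq:good}, the integral over $O^c$ is at most $CL^2e^{-4k}$. Altogether,
\begin{equation}\label{eq:convexified}
\int|\nabla\varphi-\nabla f|^2\,\D\nu'\le CL^3e^{-4k}\le e^{-3k}\,.
\end{equation}

\emph{Step 4: back to the lower noise level.} Let $\bar\varphi(z):=\E\varphi(z+\sqrt{15}\,G')$, and define $\bar f$ from $f$ in the same way. The function $\bar\varphi$ is smooth and convex, and $\nabla\bar f(z)=z/2-\nabla\bar g(z)$. By Jensen's inequality and~\eqref{eq:convexified}, $\|\nabla\bar\varphi-\nabla\bar f\|_{L^2(\nu)}\le e^{-3k/2}$.

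Let $\rho$ be the probability density proportional to $\exp(-|z|^2/4-\bar\varphi(z))$. It is $\frac12$-strongly log-concave, and
\[
\nabla\log\frac\nu\rho=(\nabla\bar\varphi-\nabla\bar f)+(\nabla h-\nabla\bar g)\,.
\]
By~\eqref{eq:approx},
\begin{equation}\label{eq:fisher}
\int\Bigl|\nabla\log\frac\nu\rho\Bigr|^2\,\D\nu\le\bigl(e^{-3k/2}+e^{-4k}\bigr)^2\le2e^{-3k}\,.
\end{equation}
Now~\eqref{eq:BE} gives $\TV(\nu,\rho)\le e^{-3k/2}\le e^{-k}$, which completes the induction.
\end{proof}

\begin{rmk}
Inequality~\eqref{eq:fisher} says more than we need. In the setting of Proposition~\ref{prop:core}, the approximation holds in relative Fisher information: the score of $\mu*\gamma_t$ is close in $L^2(\mu*\gamma_t)$ to the gradient of a strongly concave function.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\eqref{item:P}]
By scaling, assume that $\sigma=1$. Push $\mu$ forward by a smooth $1$-Lipschitz map which has bounded range and is the identity on a large ball. This gives a compactly supported $\mu'$ with $\CP(\mu')\le1$ and $\TV(\mu,\mu')\le\delta/2$. After a translation, $\mu'$ is centered.

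Apply Proposition~\ref{prop:core} to $\mu'$ with $k:=\lceil C_1\log(2d)+\log(2/\delta)\rceil$ and $t_0:=C_0k^2$. We obtain a $\frac1{2t_0}$-strongly log-concave $\rho$ with $\TV(\mu*\gamma_{t_0},\rho)\le\delta$. If the constant in the definition of $\tau$ is large enough, then $t_0\le\tau$. For $t>\tau$, put $\rho_t:=\rho*\gamma_{t-t_0}$. Convolution does not increase total variation distance, and $(t+t_0)^{-1}I_d\preceq\nabla^2V_t\preceq(t-t_0)^{-1}I_d$ by the observation following~\eqref{eq:hessian}.
\end{proof}

\subsection{Concentration at a single scale}

For the second assertion, we delete a maximal non-expanding set, as one does to find an expander inside a graph (see, e.g.,~\cite{Kri18}). We then pass from vertex expansion to a variance bound, as in~\cite{BHT00}. The last step is the variance decomposition and chi-squared estimate used in~\cite{BGMZ18, CCN21}.

\begin{lem}\label{lem:trap}
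If $\alpha:=\alpha_\mu(r)<1/10$, then there is a probability measure $\mu'$ such that $\TV(\mu,\mu')\le\alpha$ and $\CP(\mu'*\gamma_{4r^2})\le350\,r^2$.
\end{lem}

\begin{proof}
If $\mu(B)>\alpha$, then $\mu(B^r)>1/2$; otherwise the complement of $B^r$ would violate the definition of $\alpha$. It follows that $\mu(B^{2r})\ge1-\alpha$ whenever $\mu(B)>\alpha$.

Call a Borel set $B$ a \emph{trap} if $\mu(B)\le\frac12+\alpha$ and $\mu(B^{2r})\le\frac32\mu(B)$. Since $\frac32(\frac12+\alpha)<1-\alpha$, every trap has measure at most $\alpha$. The empty set is a trap, and so is the union of an increasing sequence of traps. By exhaustion, there is a trap $B$ which is contained in no trap of larger measure. Let $\mu':=\mu(\cdot\mid B^c)$, so that $\TV(\mu,\mu')\le\alpha$.

If $A\subseteq B^c$ and $0<\mu'(A)\le1/2$, then $A\cup B$ is not a trap. Hence
\[
\mu(A^{2r}\setminus B)+\mu(B^{2r})\ge\mu\bigl((A\cup B)^{2r}\bigr)>\tfrac32\,\mu(A)+\tfrac32\,\mu(B)\,.
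\]
Consequently, $\mu'(A^{2r})\ge\frac32\mu'(A)$ for every Borel set $A$ with $\mu'(A)\le1/2$.

Let $v\ge0$ be bounded and continuous with $\mu'(v>0)\le1/2$, and put $v^*(x):=\sup_{|y-x|<2r}v(y)$. Integrating the expansion inequality over the level sets of $v^2$ gives $\|v^*\|_{L^2(\mu')}^2\ge\frac32\|v\|_{L^2(\mu')}^2$. Thus $\|v\|_{L^2(\mu')}\le5\,\|v^*-v\|_{L^2(\mu')}$. Given a bounded continuous $u$, we apply this to the positive and negative parts of $u$ minus its median, and obtain
\[
\var_{\mu'}u\le50\int\sup_{|y-x|<2r}|u(y)-u(x)|^2\,\D\mu'(x)\,.
\]

Now let $F$ be smooth and compactly supported. Put $u(x):=\E F(x+2rG)$ and $W(x):=\var F(x+2rG)$. The chi-squared divergence between the laws of $y+2rG$ and $x+2rG$ is $e^{|x-y|^2/(4r^2)}-1$. By the Cauchy--Schwarz inequality, $|u(y)-u(x)|^2\le(e-1)\,W(x)$ for $|y-x|<2r$. Therefore
\[
\var_{\mu'*\gamma_{4r^2}}F=\E_{\mu'}W+\var_{\mu'}u\le87\,\E_{\mu'}W\le348\,r^2\,\E_{\mu'*\gamma_{4r^2}}|\nabla F|^2\,,
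\]
where the last step is the Gaussian Poincar\'e inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\eqref{item:conc}]
Apply the first assertion to the measure $\mu'*\gamma_{4r^2}$ of Lemma~\ref{lem:trap}, at time $t-4r^2$. If $\tau'$ is the threshold which it provides, then~\eqref{eq:main} holds for any $\tau\ge\tau'+4r^2$, and the total error is at most $\alpha_\mu(r)+\delta$.
\end{proof}

\section{Applications}\label{scn:applications}

\subsection{Functional inequalities for Gaussian convolutions}

Our first application characterizes the measures which become well behaved, up to a small error, after a short time under the heat flow. Call a sequence indexed by $d$ \emph{polylogarithmic} if it is positive and is $O(\log^ad)$ for some $a$.

\begin{cor}\label{cor:equiv}
For each $d$, let $\mu_d$ be a probability measure on $\R^d$. The following statements are equivalent as $d\to\infty$. In each of them, $(t_d)$ is some polylogarithmic sequence and $\nu_d:=\mu_d*\gamma_{t_d}$.
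\begin{enumerate}
\item $\alpha_{\nu_d}(r_d)\to0$ for some polylogarithmic sequence $(r_d)$.
\item $\nu_d$ is within $o(1)$ in total variation of a measure with polylogarithmic Poincar\'e constant.
\item $\nu_d$ is within $o(1)$ in total variation of a measure with polylogarithmic log-Sobolev constant.
\item $\nu_d$ is within $o(1)$ in total variation of a density $e^{-V_d}$ with $\frac1{2t_d}I_d\preceq\nabla^2V_d\preceq\frac2{t_d}I_d$.
\end{enumerate}
\end{cor}

\begin{proof}
The implications $(4)\Rightarrow(3)\Rightarrow(2)$ are classical. For $(2)\Rightarrow(1)$, suppose that $\TV(\nu,\rho)\le\varepsilon\le1/4$ and $\nu(A)\ge1/2$. The Poincar\'e inequality for $\rho$, applied to mollifications of $\min\{1,\dist(\cdot,A)/r\}$, gives $\rho(A)\,(1-\rho(A^r))\le\CP(\rho)/r^2$. Hence
\begin{equation}\label{eq:converse}
\alpha_\nu(r)\le\varepsilon+4\,\CP(\rho)/r^2\,.
\end{equation}
For $(1)\Rightarrow(4)$, apply Theorem~\ref{thm:main}~\eqref{item:conc} to $\nu_d$ with $\delta=1/d$ and $t=2\tau+t_d$. This gives (4) for the sequence $(t_d+t)$.
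\end{proof}

\begin{rmk}[sharpness]\label{rmk:sharp}
The time in Theorem~\ref{thm:main} must grow at least like $\log d$. Let $\mu$ be the product of $d$ copies of the density $\frac12e^{-|x|}$, so that $\CP(\mu)=4$. Let $t\le\frac1{32}\log d$, and let $\rho$ be any $\frac1{2t}$-strongly log-concave measure. Let $Q$ be the cube centered at the mean of $\rho$ with half-width $\ell:=\frac12\log d$. By Gaussian concentration,
\[
\rho(Q^c)\le2d\,e^{-\ell^2/(4t)}\le2/d\,.
\]
On the other hand, every interval of length $2\ell$ has mass at most $1-e^{-\ell}$ under $\frac12e^{-|x|}$, and hence under its convolution with a Gaussian. Thus $(\mu*\gamma_t)(Q)\le e^{-\sqrt d}$, and
\[
\TV(\mu*\gamma_t,\rho)\ge1-2/d-e^{-\sqrt d}\,.
\]

Nor can concentration of Lipschitz functions be weakened to concentration of linear functions. The measure $\mu=\frac12(\gamma_1+\gamma_2)$ has uniformly sub-Gaussian marginals. For $1\le t\ll\sqrt d$, however, $\mu*\gamma_t$ concentrates on two shells whose distance is of order $\sqrt{d/t}\gg\sqrt t$. By~\eqref{eq:converse}, it is not close to any $\frac1{2t}$-strongly log-concave measure.
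\end{rmk}

\subsection{Brunn--Minkowski and isoperimetric inequalities}

A classical route to concentration starts from the Brunn--Minkowski inequality~\cite[Chapter 2]{Led01}. Theorem~\ref{thm:main} allows us to travel it backwards. Let $\Phi$ be the standard Gaussian distribution function.

\begin{cor}
In either case of Theorem~\ref{thm:main}, let $t>\tau$ and $\nu:=\mu*\gamma_t$, and let $\varepsilon$ be the stated bound on the total variation distance. For all compact sets $A,B$ of $\nu$-measure greater than $\varepsilon$, all $\lambda\in(0,1)$ and all $u>0$,
\begin{align*}
\nu\bigl((1-\lambda)A+\lambda B\bigr)+\varepsilon&\ge(\nu(A)-\varepsilon)^{1-\lambda}\,(\nu(B)-\varepsilon)^\lambda\,,\\
\nu(A^u)+\varepsilon&\ge\Phi\Bigl(\Phi^{-1}(\nu(A)-\varepsilon)+\frac u{\sqrt{t+\tau}}\Bigr)\,.
\end{align*}
\end{cor}

\begin{proof}
Both inequalities hold for $\rho_t$ with $\varepsilon=0$, by the Pr\'ekopa--Leindler inequality and the Bakry--Ledoux isoperimetric inequality~\cite{BL96} respectively. The measures $\nu$ and $\rho_t$ differ by at most $\varepsilon$ on every set.
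\end{proof}

\subsection{Spin systems on the hypercube}

Let $\mu$ be a probability measure on $\{-1,1\}^d\subset\R^d$. Suppose that for some $\Gamma\ge1$ and all functions $u$,
\begin{equation}\label{eq:glauber}
\var_\mu u\le\Gamma\sum_{i=1}^d\E_\mu\var_\mu(u\mid x_j,\ j\ne i)\,.
\end{equation}
This says that the continuous-time Glauber dynamics has spectral gap at least $1/\Gamma$. We assume nothing about the range or the strength of the interactions.

\begin{cor}
If~\eqref{eq:glauber} holds, then the conclusion of Theorem~\ref{thm:main}~\eqref{item:P} holds for $\mu$ with $\tau=C\,\Gamma\log^2(d/\delta)$.
\end{cor}

\begin{proof}
Given $F$, let $u(x):=\E F(x+2G)$ and $W(x):=\var F(x+2G)$. Let $x^{(i)}$ be $x$ with its $i$th coordinate flipped, and let $\ell_i$ be the density of the law of $x^{(i)}+2G$ with respect to that of $x+2G$. Under the latter law, the functions $\ell_i-1$ are independent and centered, with variance $e-1$. Bessel's inequality gives
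\[
\sum_{i=1}^d\bigl(u(x^{(i)})-u(x)\bigr)^2\le(e-1)\,W(x)\,.
\]
The $i$th conditional variance in~\eqref{eq:glauber} is at most $\frac14(u(x^{(i)})-u(x))^2$. Hence
\[
\var_{\mu*\gamma_4}F=\E_\mu W+\var_\mu u\le(1+\Gamma/2)\,\E_\mu W\le(4+2\Gamma)\,\E_{\mu*\gamma_4}|\nabla F|^2\,.
\]
Now apply Theorem~\ref{thm:main}~\eqref{item:P} to $\mu*\gamma_4$ at time $t-4$.
\end{proof}

Thus a spin system whose Glauber dynamics has a dimension-free spectral gap becomes approximately strongly log-concave once noise of variance $O(\log^2d)$ is added to each spin.

\appendix

\section{Matrix moments of Appell polynomials}\label{scn:matrix}

Inequality~\eqref{eq:matrixPI} below is known, up to the value of the constant~\cite{HT21}; see also~\cite{ABY20}. We include a short proof, which uses the centering argument of~\cite{Mat97}. For a random matrix $A$, write $\|A\|_p:=(\E\tr(A^{\mathsf T}A)^{p/2})^{1/p}$.

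\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
Write $p=2q$ with $q$ odd. Let $F=F(Y)$ be a symmetric matrix with polynomial entries and $\E F=0$, and let $\Sigma:=\sum_l(\partial_lF)^2$. We claim that
\begin{equation}\label{eq:matrixPI}
\|F\|_p\le\sigma p\,\|\Sigma^{1/2}\|_p\,.
\end{equation}
Choose a constant symmetric matrix $F_0$ minimizing $\E\tr(F-F_0)^{q+1}$, and let $H:=F-F_0$. The first-order condition is $\E H^q=0$. In an eigenbasis of $H$, with eigenvalues $\eta_a$, the $(a,b)$ entry of $\partial_l(H^q)$ is that of $\partial_lF$ multiplied by the divided difference of $x^q$ at $\eta_a,\eta_b$. By convexity, the square of this divided difference is at most $\frac{q^2}2(\eta_a^{2q-2}+\eta_b^{2q-2})$. The Poincar\'e inequality, applied to each entry of $H^q$, and H\"older's inequality give
\[
\|H\|_p^p\le\sigma^2q^2\,\E\tr(\Sigma H^{2q-2})\le\sigma^2q^2\,\|\Sigma^{1/2}\|_p^2\,\|H\|_p^{p-2}\,.
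\]
Since $F=H-\E H$, we have $\|F\|_p\le2\|H\|_p$, and~\eqref{eq:matrixPI} follows.

For $1\le a\le j$, let $A_{j,a}$ be the symmetric tensor $\nabla^jP(Y)$, arranged as a $d^a\times d^{j-a}$ matrix. This is a flattening if $a<j$, and a column vector if $a=j$. For $j<n$ it has mean zero, so we may apply~\eqref{eq:matrixPI} to
\[
F=\begin{pmatrix}0&A_{j,a}\\A_{j,a}^{\mathsf T}&0\end{pmatrix}\,,\qquad\text{for which}\qquad\Sigma=\begin{pmatrix}A_{j+1,a}A_{j+1,a}^{\mathsf T}&0\\0&A_{j+1,a+1}^{\mathsf T}A_{j+1,a+1}\end{pmatrix}\,.
\]
This gives
\[
\|A_{j,a}\|_p\le\sigma p\,\max\bigl\{\|A_{j+1,a}\|_p,\ \|A_{j+1,a+1}\|_p\bigr\}\,.
\]
We iterate up to $j=n$. If we start from a flattening, then only flattenings occur, and for $a<n$,
\[
\|A_{n,a}\|_p^p\le\tn T^{p-2}\,|T|^2\le d\,\tn T^p\,.
\]
This proves the first assertion. If we start from $A_{1,1}=\nabla P(Y)$, we use instead that $\|A_{n,a}\|_p\le|T|\le\sqrt d\,\tn T$ for all $a\le n$. This proves the second.
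\end{proof}

\end{document}
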